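# Moving rational curves on a Calabi–Yau threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, in every degree, the Abel–Jacobi mechanism behind the Clemens conjecture. Consider a complete one-parameter family of generically smooth rational curves, with mild degenerations, on a Calabi–Yau threefold. (1) An explicit integer, built from intersection numbers and the degenerate members, is nonnegative, and it vanishes exactly when the Abel–Jacobi map is constant. (2) On any smooth quintic threefold, a complete family of smooth rational curves has degree at most 25; on a very general one, no degree other than 25 is possible. (3) If the surface swept out is immersed, then it survives every small deformation of the threefold exactly when that integer vanishes. The Clemens conjecture itself is not proved.

## 1. Introduction

Clemens [5] conjectured that a general quintic threefold carries only finitely many rational curves of each degree $d$. For smooth curves, finiteness is due to Katz [18] for $d\le7$, to Nijsse [20] and Johnsen and Kleiman [16] for $d\le9$, to Cotterill [9], [10] for $d=10,11$, and to Ballico and Fontanari [3] for $d=12$. These proofs count the quintics through a given curve in $\mathbf P^4$. Johnsen and Kleiman [17] gave a condition that would carry the count to $d=24$, and showed that the geometry changes at $d=25$.

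The reasoning behind the conjecture is of another kind, and makes sense in every degree. On a very general quintic, every family of curves has constant Abel–Jacobi map. So Clemens asked whether a moving rational curve on a threefold with trivial canonical bundle always has nonconstant Abel–Jacobi map; see [5] and the account in [1, §2]. The answer is no in general, since Voisin [23] found moving rational curves on the general double cover of $\mathbf P^3$ branched along an octic. Two problems remain: to decide when the Abel–Jacobi map is constant, and to decide when a family with constant Abel–Jacobi map deforms with the threefold.

In Section 2, we'll solve the first problem for families of generically smooth curves with mild degenerations, on any Calabi–Yau threefold. For curves of degree $d$ sweeping out a surface of degree $5m$ on a quintic, Theorem (2.1) says that
$$(25-d)\,m+n-\delta\ \ge\ 0,$$
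with equality if and only if the Abel–Jacobi map is constant. Here $n$ counts the self-intersections of the members, and $\delta$ counts their breaks into components. Thus the number 25 appears again, now as $\frac12c_2\cdot H$.

In Section 3, we'll treat families whose members are all integral; there mildness is automatic. We'll get an affirmative answer to Clemens' question for these families in degrees below $\frac12c_2\cdot H$, and a restriction in all higher degrees. In Section 4, we'll solve the second problem for immersed surfaces. In particular, one immersed rational surface on one smooth quintic would disprove the Clemens conjecture.

These results fall short of the conjecture, and they don't settle it in any new degree. The difficulty is the term $-\delta$. Remark (4.5) shows that this term can cancel all the others, even for conics on a general threefold of Picard number one.

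The ingredients have known sources. The Hodge–Riemann relations were applied to codimension-two cycles over a curve by Zhang [25]. Computing the polarization on an Abel–Jacobi image from incidences goes back to Clemens and Griffiths [7]. Numerical restrictions on complete families of smooth space curves were found by Chang and Ran [4]. The local relation between obstructions and the Abel–Jacobi map was developed by Clemens [6] and by Clemens and Kley [8]. The method of Section 4 is that of Ran [21], [22] and Kawamata [19], and embedded ruled surfaces were treated by Wilson [24] and Gross [14]. What is added here is the global formula, its consequences in all degrees, and the numerical criterion for an immersed ruled surface to deform.

The ground field is $\mathbf C$. A **Calabi–Yau threefold** is a smooth, connected, projective threefold $X$ with $K_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. Then $H^2(\mathcal O_X)=0$ and $b_1=b_5=0$. The Kuranishi space $\mathrm{Def}(X)$ is smooth by the Bogomolov–Tian–Todorov theorem (see [19]), and we take it to be a small ball. A **very general** deformation of $X$, or a very general quintic, is one lying outside a countable union of proper closed analytic subsets of the parameter space.

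## 2. Complete families

This section is devoted to the basic formula. By a **family** on $X$, we mean a pair of morphisms
$$\pi\colon Z\to B\quad\text{and}\quad f\colon Z\to X,$$
where $B$ is a smooth projective curve of genus $g$ and $Z$ is a smooth projective surface, both connected. We require that the general fiber of $\pi$ be a $\mathbf P^1$ embedded by $f$, and that $f(Z)$ be a surface.

Call the family **mild** if these three conditions hold:

1. every fiber of $\pi$ is reduced;
2. on each fiber, $f$ is injective off a finite set;
3. $df\ne0$ at each singular point of a fiber.

We'll use the following notation:

(a) $C$ is the class of the image of a general fiber, and $D:=f_*[Z]$;

(b) $\delta:=\sum_b(r_b-1)$, where $r_b$ is the number of components of $\pi^{-1}(b)$;

(c) $G:=(f,\pi)\colon Z\to X\times B$;

(d) $2n$ is the length of the double-point scheme of $G$;

(e) $\Phi\colon B\to J(X)$ is the Abel–Jacobi map, formed with any base point.

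The scheme in (d) is the one defined in [13, §9.3]. It lies in the blowup of $Z\times Z$ along the diagonal. Its points are the ordered pairs of distinct points identified by $G$, and the tangent directions killed by $dG$. For a mild family, it is finite by Lemma (2.3) below. It is empty if and only if $G$ is an embedding, that is, if and only if $f$ embeds every fiber.

**Theorem (2.1).** *Given a mild family on a Calabi–Yau threefold $X$, set*
$$h:=c_2(X)\cdot D-2\,C\cdot D+2n-2\delta.$$
*Then $h\ge0$, and $h=0$ if and only if $\Phi$ is constant.*

To prove the theorem, we compute the self-intersection of $G_*[Z]$ in the fourfold $X\times B$ in two ways. The theorem follows on comparing the next two lemmas.

**Lemma (2.2).** *For any family, $(G_*[Z])^2\ge2\,C\cdot D$, with equality if and only if $\Phi$ is constant.*

**Proof.** Take the Künneth decomposition in rational cohomology,
$$G_*[Z]=C\otimes1+\zeta+D\otimes[\mathrm{pt}],\qquad \zeta\in H^3(X)\otimes H^1(B).$$
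The first term is found by restricting to a fiber $X\times\{b\}$, and the last by pushing forward to $X$. For reasons of degree,
$$(G_*[Z])^2=2\,C\cdot D+\zeta^2.\tag{2-1}$$

The Künneth decomposition respects Hodge structures. So $\zeta$ is a real class of type $(2,2)$. Let $\eta$ be the sum of the pullbacks of Kähler classes on $X$ and $B$. Then $\zeta\eta$ lies in
$$\bigl(H^5(X)\otimes H^1(B)\bigr)\oplus\bigl(H^3(X)\otimes H^3(B)\bigr),$$
which is zero. Thus $\zeta$ is primitive. By the Hodge–Riemann relations, the intersection form on the real primitive $(2,2)$-classes of a fourfold is positive definite. Hence $\zeta^2\ge0$, with equality only for $\zeta=0$.

Viewed as a map $H_1(B,\mathbf Q)\to H_3(X,\mathbf Q)$, the class $\zeta$ is the cylinder map $f_*\pi^*$. This is the map induced by $\Phi$ on first homology. Finally, a holomorphic map from $B$ to a complex torus is constant if and only if it is zero on rational first homology. The lemma now follows from (2-1). ∎

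**Lemma (2.3).** *For a mild family, the double-point scheme of $G$ is finite, and*
$$(G_*[Z])^2=c_2(X)\cdot D-2\delta+2n.$$

**Proof.** Two points identified by $G$ lie in the same fiber. All but finitely many fibers are embedded by $f$. On each of the others, $f$ is injective off a finite set, and so contracts no component. Hence $G$ identifies only finitely many pairs.

At a smooth point of a fiber, $d\pi\neq0$. So $dG$ fails to be injective there only if $f$ is ramified along the fiber. There are finitely many such points, and finitely many singular points of fibers. Moreover, $dG$ is nowhere zero by the third condition of mildness, so it kills at most one direction at each point. Thus the scheme is finite.

Since the scheme has the expected dimension, the double-point formula [13, Thm. 9.3] reads
$$2n=(G_*[Z])^2-\int_Z c(G^*T_{X\times B})\,c(T_Z)^{-1}.\tag{2-2}$$
Set $\beta:=\pi^*c_1(T_B)$. Since $c_1(X)=0$, we have
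$$c(G^*T_{X\times B})=1+\beta+f^*c_2(X)\quad\text{and}\quad c(T_Z)^{-1}=1+K_Z+\bigl(K_Z^2-c_2(Z)\bigr).$$
Now, $Z$ is obtained from a $\mathbf P^1$-bundle over $B$ by $\delta$ blowups. Hence
$$K_Z^2=8(1-g)-\delta,\qquad c_2(Z)=4(1-g)+\delta,\qquad \beta\cdot K_Z=4g-4.\tag{2-3}$$
So the integral in (2-2) is equal to
$$c_2(X)\cdot D+\beta\cdot K_Z+K_Z^2-c_2(Z)=c_2(X)\cdot D-2\delta.$$
This proves the lemma, and with it Theorem (2.1). ∎

## 3. Integral curves

In this section, $X$ has Picard number one, and $H$ is the ample generator of its divisor classes modulo numerical equivalence. Set
$$c:=\tfrac12\,c_2(X)\cdot H.$$
For any family, write $d:=C\cdot H$ and $D\equiv mH$; then $m>0$. For a mild family, the integer of Theorem (2.1) is given by
$$h/2=(c-d)\,m+n-\delta.\tag{3-1}$$

**Theorem (3.1).** *Let $T$ be a complete irreducible curve in the Chow variety of $X$. Assume that its general member is a smooth rational curve of degree $d$, and that every member is reduced and irreducible.*

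*(1) If $d<c$, then the Abel–Jacobi map of $T$ is nonconstant.*

*(2) If $d=c$, then it is constant if and only if every member is smooth.*

*(3) If $d>c$, then some member is singular.*

*(4) If $X$ is very general in its deformation space, then $d\ge c$.*

Indeed, by Lemma (3.2) below, $T$ gives a mild family with $\delta=0$. For this family, $n=0$ if and only if every member is smooth. Apply Theorem (2.1) and (3-1). If $d<c$, then $h>0$. If $d=c$, then $h=2n$. If $d>c$, then $h\ge0$ forces $n\ge(d-c)m>0$. Thus (1), (2) and (3) hold. Finally, (4) follows from (1) and Lemma (3.3) below.

**Lemma (3.2).** *Let $B$ be the normalization of $T$. Then the members of $T$ are the images of the fibers of a mild family over $B$ in which $\pi$ is a $\mathbf P^1$-bundle.*

**Proof.** The members sweep out an integral surface in $X\times B$. Let $Z$ be its normalization. Then $\pi$ is flat, and $G$ is finite. The cycle of each fiber pushes forward to the corresponding member of $T$. That member is reduced and irreducible, so the fiber is irreducible, generically reduced, and birational onto its image.

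Since $Z$ is a normal surface, it is Cohen–Macaulay. Hence the fibers have no embedded points, and so are integral. By flatness, they have arithmetic genus 0. Therefore each is a $\mathbf P^1$. Thus $\pi$ is smooth, and the three conditions of mildness hold. ∎

The next lemma is standard, and needs no hypothesis on the Picard number. Let $\Omega_t$ be a holomorphic family of volume forms on the fibers $X_t$ over $\mathrm{Def}(X)$.

**Lemma (3.3).** *If $\alpha\in H_3(X,\mathbf Q)$ is nonzero, then $\int_\alpha\Omega_t$ is not identically zero. Consequently, on a very general $X_t$, every family has constant Abel–Jacobi map.*

**Proof.** Contraction with $\Omega_0$ identifies $H^1(T_X)$ with $H^{2,1}(X)$. So $\Omega_t$ and its first derivatives at $t=0$ span $F^2H^3(X)$. If the period vanishes identically, then $\alpha$ annihilates $F^2$. Being real, $\alpha$ also annihilates $\overline{F^2}$. Hence $\alpha=0$.

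Now take $t$ outside the zero sets of the periods of all the nonzero $\alpha$. A holomorphic 3-form pulls back to zero on a surface. So, for any family on $X_t$, the map $f_*\colon H_3(Z,\mathbf Q)\to H_3(X_t,\mathbf Q)$ vanishes. Hence so does the cylinder map, and $\Phi$ is constant. ∎

A smooth quintic has Picard number one and $c_2=10H^2$, so $c=25$. Moreover, the space of quintics maps submersively to the Kuranishi space. Hence Theorem (3.1), Lemma (3.3) and (3-1) yield the following.

**Corollary (3.4).** *Let $X$ be a smooth quintic threefold, and let $R_d$ be the open subscheme of its Hilbert scheme parametrizing the smooth rational curves of degree $d$.*

*(1) If $d\ge26$, then $R_d$ contains no complete curve.*

*(2) If $X$ is very general and $d\neq25$, then $R_d$ contains no complete curve. If also $d\le24$, then every curve in $R_d$ has a reducible or nonreduced cycle as a limit.*

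*(3) If $X$ is very general, then every mild family satisfies $n-\delta=(d-25)m$.*

## 4. Immersed surfaces

We return to an arbitrary Calabi–Yau threefold $X$. Call a family **immersed** if $f$ is unramified; the surface $f(Z)$ may cross itself. Say that $f$ **persists** if it extends to a holomorphic family of maps $f_t\colon Z_t\to X_t$, with the $Z_t$ smooth, over a neighborhood of the origin in $\mathrm{Def}(X)$.

**Theorem (4.1).** *Every mild immersed family satisfies*
$$2g-2+n\ \ge\ C\cdot D,$$
*and the following conditions are equivalent:*

*(i) equality holds;*

*(ii) $\Phi$ is constant;*

*(iii) $f$ persists.*

*When they hold, every small deformation of $X$ contains infinitely many smooth rational curves of class $C$.*

If $f$ is an embedding, then $n=0$ and $C\cdot D=-2$, so (i) says that $g=0$. This is the familiar criterion for an embedded ruled surface; compare [24] and [14]. In Picard number one, $C\cdot D>0$, so $f$ is never an embedding.

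To prove the theorem, note that $f^*T_X/T_Z$ is a line bundle, so its second Chern class vanishes. By (2-3), this says that
$$c_2(X)\cdot D=4g-4+2\delta.$$
Hence $h=2(2g-2+n-C\cdot D)$. So Theorem (2.1) gives the inequality and the equivalence of (i) and (ii).

Since $Z$ is birationally ruled over $B$, the map $\pi^*\colon H_1(B,\mathbf Q)\to H_3(Z,\mathbf Q)$ is bijective. So (ii) says that $f_*$ vanishes on $H_3(Z,\mathbf Q)$. Thus (ii) and (iii) are equivalent by Proposition (4.2) below.

Finally, a general fiber of $\pi$ is a $\mathbf P^1$ with trivial normal bundle in $Z$. So it deforms to each nearby $Z_t$, and moves there in a one-parameter family. Since being an embedding is an open condition, $f_t$ embeds these curves. Since $f_t$ is finite, infinitely many of their images are distinct. Thus the theorem holds, given the following proposition.

**Proposition (4.2).** *Let $f\colon Z\to X$ be an unramified map from any smooth projective surface. Then the joint deformations of $(Z,f,X)$ are unobstructed. Moreover, $f$ persists if and only if $f_*\colon H_3(Z,\mathbf Q)\to H_3(X,\mathbf Q)$ vanishes.*

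Let $A$ be a local Artin $\mathbf C$-algebra, and $f_A\colon Z_A\to X_A$ a deformation of $f$. Note that $f_A$ is finite. For each $p$, form the complex
$$K^p_A:=\bigl[\Omega^p_{X_A/A}\longrightarrow f_{A*}\Omega^p_{Z_A/A}\bigr],$$
placed in degrees 0 and 1. We'll use the following lemma, which is proved afterwards.

**Lemma (4.3).** *The $A$-modules $\mathbf H^q(K^p_A)$ are free, and their formation commutes with base change.*

Let $T^1(f_A)$ be the module of deformations of $f_A$ over $A[\epsilon]/(\epsilon^2)$, with source and target both allowed to vary. It is the first hypercohomology group of the complex
$$T_{X_A/A}\oplus f_{A*}T_{Z_A/A}\longrightarrow f_{A*}f_A^*T_{X_A/A}.$$
Since $f_A$ is unramified, this complex is quasi-isomorphic to $[T_{X_A/A}\to f_{A*}N]$, where $N$ is the normal line bundle.

The relative canonical bundle of $X_A$ is trivial because $H^1(\mathcal O_X)=0$. Contraction with a generator gives isomorphisms
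$$T_{X_A/A}\cong\Omega^2_{X_A/A}\quad\text{and}\quad N\cong\Omega^2_{Z_A/A},$$
and turns the differential of the complex into the pullback of forms. Therefore
$$T^1(f_A)\cong\mathbf H^1(K^2_A).\tag{4-1}$$

Set $A_k:=\mathbf C[t]/(t^{k+1})$. The $T^1$-lifting theorem ([21], [19], [12]) says that the hull of the deformation functor is smooth provided all the restriction maps $T^1(f_{A_k})\to T^1(f_{A_{k-1}})$ are surjective. They are, by (4-1) and Lemma (4.3). Thus the first assertion of the proposition holds.

Suppose that $f_*$ vanishes on $H_3(Z,\mathbf Q)$. Then $f^*$ vanishes on $H^3(X,\mathbf C)$. So, in the exact sequence
$$\mathbf H^1(K^2_{\mathbf C})\to H^1(\Omega^2_X)\to H^1(\Omega^2_Z),$$
the first map is surjective. It is the tangent map from the deformations of $f$ to those of $X$. Since the hull is smooth, $f$ extends to a formal deformation over the completion of $\mathrm{Def}(X)$.

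It remains to pass from formal to holomorphic. An ample bundle $L$ on $X$ extends over $\mathrm{Def}(X)$ because $H^2(\mathcal O_X)=0$. Since $f$ is finite, a high power of $f^*L$ is very ample and has no higher cohomology. Its sections therefore lift, and they embed the formal family of surfaces in the product of some $\mathbf P^N$ with the Kuranishi family. We obtain a formal section of the relative Hilbert space over $\mathrm{Def}(X)$. By Artin's approximation theorem [2], there is a holomorphic section through the same point. The surfaces it parametrizes are smooth near the origin. Thus $f$ persists.

Conversely, suppose that $f$ persists. Then every $\alpha\in f_*H_3(Z,\mathbf Q)$ is carried by the surface $Z_t$ for all small $t$. So $\int_\alpha\Omega_t$ vanishes identically, and $\alpha=0$ by Lemma (3.3). This proves the proposition, given Lemma (4.3).

To prove Lemma (4.3), we apply Deligne's length argument [11, (3.5) and proof of Thm. 5.5] to the shifted mapping cone of
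$$\Omega^\bullet_{X_A/A}\to f_{A*}\Omega^\bullet_{Z_A/A}.$$
Filter this cone by the degree of forms. The resulting spectral sequence has $E_1^{pq}=\mathbf H^q(K^p_A)$. By the relative Poincaré lemma, it abuts to $V^{p+q}\otimes A$, where $V^k$ is the relative cohomology of $f$ with complex coefficients.

Since $f^*$ respects the Hodge decompositions of $X$ and $Z$, the long exact sequences give
$$\dim V^k=\sum_{p+q=k}\dim\mathbf H^q(K^p_{\mathbf C}).$$
The terms of $K^p_A$ are coherent and flat over $A$. So its hypercohomology is computed by a bounded complex of finite free $A$-modules, compatibly with base change. We may take that complex to be minimal; then its $q$th term has rank $\dim\mathbf H^q(K^p_{\mathbf C})$. Writing $\ell$ for length, we get
$$\ell(A)\dim V^k\ \le\sum_{p+q=k}\ell\bigl(\mathbf H^q(K^p_A)\bigr)\ \le\ \ell(A)\sum_{p+q=k}\dim\mathbf H^q(K^p_{\mathbf C}).$$
The two ends are equal. Hence all the differentials in the minimal complexes vanish, and the lemma follows. The proofs of Proposition (4.2) and Theorem (4.1) are now complete. ∎

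**Corollary (4.4).** *The finiteness assertion of the Clemens conjecture is false if any one smooth quintic threefold admits either*

*(1) an unramified map from a smooth projective rational surface, or*

*(2) a mild immersed family with $n-\delta=(d-25)m$.*

Indeed, in Case (1), $H_3(Z,\mathbf Q)=0$, so $f$ persists by Proposition (4.2). A rational surface contains a free rational curve, which deforms to each nearby $Z_t$ and moves there. In Case (2), $h=0$ by (3-1), so Theorems (2.1) and (4.1) apply. Either way, all nearby quintics contain infinitely many rational curves of a fixed degree.

**Remark (4.5).** The hypothesis of integrality cannot be dropped from Theorem (3.1). Let $V$ be a general prime Fano threefold of genus 12. Then $(-K_V)^3=22$ and $h^0(-K_V)=14$. The lines on $V$ all have normal bundle $\mathcal O\oplus\mathcal O(-1)$. They are parametrized by a smooth curve $B$ of genus 3, and sweep out a member of $|-2K_V|$; see [15].

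Let $X\to V$ be the double cover branched along a general member of $|-2K_V|$, and let $H$ be the pullback of $-K_V$. Then $X$ is a Calabi–Yau threefold of Picard number one, with $H^3=44$ and $h^0(H)=15$. So Riemann–Roch gives $c=46$.

Let $P\to B$ be the universal line, and set $Z:=P\times_VX$. The map $P\to V$ is unramified because of the form of the normal bundles; hence so is $Z\to X$. The branch divisor pulls back to a smooth bisection $R$ of $P$. So $Z$ is smooth, and its fibers are embedded conics, either smooth or pairs of distinct lines. Thus we have a mild immersed family with $d=2$, $m=2$ and $n=0$.

The reducible fibers lie over the branch points of $R\to B$. If $L$ is the pullback of $-K_V$ to $P$, then $R\equiv2L$, $L^2=44$ and $L\cdot K_{P/B}=-44$. Hence
$$\delta=R\cdot(R+K_{P/B})=176-88=88.$$
So (3-1) gives $h/2=(46-2)\cdot2-88=0$, and likewise $2g-2+n=4=C\cdot D$. Therefore smooth conics move on every small deformation of $X$, although their degree is far below $c$. As in Voisin's example, the threefold is a double cover. To deduce finiteness on the quintic for $d\le24$ from Corollary (3.4), one must therefore exclude the reducible and nonreduced limits by an argument special to the quintic.
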